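\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Percolation of random lemniscates with independent critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lemniscate $\{|r|<t\}$ of a random rational function $r$ of degree $n$ whose critical values are independent and uniform on the sphere, and we solve this model exactly. The curve $\{|r|=1\}$ has asymptotically $\kappa n$ ovals, where $\kappa=\sum_{k\ge1}2J_k'(k)^2/k$ and the $J_k$ are Bessel functions.

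The lemniscate has a percolation transition at $t=1$. For $t>1$ there is a unique giant component, and it contains a fraction $\sqrt{1-t^{-4}}$ of the zeros. The critical window has width $n^{-1/4}$. Inside it, the degrees of the components divided by $n^{7/8}$ and the degrees of the ovals divided by $n^{3/4}$ have a nondegenerate joint limit law. These are the exponents of planar percolation in random geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $r$ be a rational function of degree $n$ and let $t>0$. The filled lemniscate of $r$ at level $t$ is the subset $\Lambda=\{|r|<t\}$ of the Riemann sphere. For generic $t$ its boundary is a disjoint union of Jordan curves, called \emph{ovals}. We are interested in the number and the sizes of the ovals, and of the components of $\Lambda$, when $r$ is random.

For polynomials with independent zeros, Krishnapur, Lundberg and Ramachandran \cite{KLR} showed that the lemniscate follows the sign of the limiting potential, and that it can remain random where this potential vanishes. If the zeros and the poles of a rational function have the same distribution, the limiting potential vanishes everywhere. The lemniscate then resembles the nodal set of a random wave, and the two basic questions about such sets arise. What is the asymptotic density of ovals, the analogue of the constant of Nazarov and Sodin \cite{NS}? Do the large components have the exponents of critical percolation, as Bogomolny and Schmit \cite{BS} predicted for nodal domains?

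We answer both questions when the \emph{critical values} of $r$ are independent; see Section \ref{sec:results}. To our knowledge, neither question had been answered for any model of random rational lemniscates.

Here is why the model can be solved. The ovals cut the sphere into planar pieces, each of which is a branched cover of a disk, and a formula of Hurwitz counts such covers. Gluing the pieces leads to an infinite nonlinear system of equations. After a change of variable the system becomes linear, with the Cauchy kernel $1/(j+k)$. We recognize this linear system as the partial fraction expansion of a normalized Bessel function with respect to its order. This gives exact formulas for every $n$, and the critical behavior comes from the transition region of the Bessel functions.

\subsection{Previous results on random lemniscates}
The inradius of random polynomial lemniscates is the subject of \cite{KLR}. The extremal problem behind that paper has since been solved asymptotically \cite{GQ}. The topology of random polynomial lemniscates is studied in \cite{LR}, \cite{EHL} and \cite{GRS}. For a polynomial, the number of components is one more than the number of critical points outside $\Lambda$. For a rational function the ovals can be nested, and there is no such formula.

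Lerario and Lundberg \cite{LL} considered the quotient of two independent Gaussian (Kostlan) polynomials and proved that the expected number of ovals has order $n$. Kabluchko and Wigman \cite{KW} proved that it is asymptotic to a constant times $n$. Their constant comes from an ergodic theorem, and its value is not known. For certain Gaussian fields, Beffara and Gayet \cite{BG} proved crossing estimates of percolation type, which do not determine exponents.

\subsection{Motivation for the model}
In the ensemble of \cite{LL} the critical values are uniformly distributed on the sphere but dependent. Making them independent is analogous to replacing Ginibre eigenvalues by independent zeros, the two models treated in \cite{KLR}. The result is the uniform measure on simple branched covers of the sphere by itself, which has been studied as a model of random surfaces \cite{KSW}, \cite{DPS}. Its polynomial counterpart corresponds to the factorizations of a long cycle studied in \cite{FK}.

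The closest earlier results concern percolation on random planar maps; see \cite{Kazakov}, \cite{Angel}, \cite{CK}, \cite{BCM}, \cite{BHS}, and M\'enard's formula for the percolation probability on the infinite triangulation \cite{Menard}. Our exponents agree with the ones found there, although we use none of these results. We borrow two ideas from that subject: decomposition along nested loops \cite{BBG}, and the description of one generation of loops by a hitting time \cite{CCM}. Our use of the identity $NK+KN=pp^T$ in Lemma \ref{lem:cauchy} follows a standard device for Cauchy kernels \cite{TW}.

\subsection{Definitions and Notation}
The \emph{degree} of an oval, or of a component of the complement of the ovals, is the degree of the restriction of $r$ to it. Thus the degree of a component of $\Lambda$ is the number of zeros that it contains. In the metric pulled back from the sphere by $r$, degrees are normalized lengths and areas. The degrees of the ovals add up to $n$, and so do those of the components of $\Lambda$.

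We write $J_k$ for the Bessel function, $\Ai$ for the Airy function, and $[z^m]F$ for the coefficient of $z^m$ in $F$. We put
\[
c_k=\frac{k^k}{k!},\qquad x=\frac{t^2}{1+t^2},\qquad y=1-x,\qquad \Delta=y-x .
\]
Then $x$ is the normalized spherical area of the disk of radius $t$, and $4xy=1-\Delta^2$.

\subsection{Main results}\label{sec:results}

\noindent{\bf Setting}: Let $n\ge3$, and sample $2n-2$ independent uniform points on the Riemann sphere. Up to precomposition with M\"obius maps, finitely many rational functions of degree $n$ have these critical values. Let $r_n$ be a uniformly chosen one and let $\Lambda_n=\{|r_n|<t\}$. Let $k_1\ge k_2\ge\cdots$ be the degrees of the ovals and $d_1\ge d_2\ge\cdots$ the degrees of the components of $\Lambda_n$, both continued by zeros. Let $X_k$ be the number of ovals of degree $k$.

\begin{thm}\label{thm:count}
Fix $t>0$, let $\varepsilon=2t/(1+t^2)$, and put
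\[
\kappa_k(t)=\frac2k\Big(J_k'(k\varepsilon)^2+(\varepsilon^{-2}-1)J_k(k\varepsilon)^2\Big),\qquad \kappa(t)=\sum_{k\ge1}\kappa_k(t).
\]
Then $X_k/n\to\kappa_k(t)$ in $L^2$. The number of ovals and the number of components of $\Lambda_n$, divided by $n$, converge in $L^2$ to $\kappa(t)$ and $(\kappa(t)+\Delta)/2$ respectively.
\end{thm}

At the symmetric level, $\kappa_k(1)=2J_k'(k)^2/k\sim 2^{7/3}\Ai'(0)^2k^{-7/3}$ and $\kappa(1)\approx0.324$. The next theorem describes both sides of the transition, up to the edge of the critical window. It includes every fixed $t\ne1$.

\begin{thm}\label{thm:giant}
Let $t=t_n$.
\begin{enumerate}[(a)]
\item If $n^{1/4}(t-1)\to+\infty$, then
\[
\frac{d_1}{n\sqrt{1-t^{-4}}}\to1\quad\text{in }L^2,\qquad\text{and}\qquad \E d_2=O(n^{7/8})=o\big(n\sqrt{1-t^{-4}}\big).
\]
\item If $n^{1/4}(t-1)\to-\infty$, then
\[
\E\sum_i d_i^2\sim\frac{1+t^2}{(1-t^2)^3}\,n ,
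\]
and hence $d_1/n^{7/8}\to0$ in probability.
\end{enumerate}
In both cases $k_1/n^{3/4}\to0$ in probability.
\end{thm}

Inside the window the randomness survives in the limit.

\begin{thm}\label{thm:window}
Suppose that $n^{1/4}(t_n-1)\to\lambda\in\mathbb R$. Then the sequences $(k_i/n^{3/4})_{i\ge1}$ and $(d_i/n^{7/8})_{i\ge1}$ converge jointly in finite-dimensional distributions. The limit law depends only on $\lambda$, and the limits of $k_1/n^{3/4}$ and $d_1/n^{7/8}$ lie in $(0,\infty)$ almost surely. Moreover, if $k/n^{3/4}\to b>0$, then
\begin{equation}\label{eq:intensity}
n^{3/4}\,\E X_k\to(2/b)^{7/3}\,\E\big[\Ai'(W)^2+W\Ai(W)^2\big],\qquad W=(b/2)^{2/3}(\lambda^2+i\gamma),
\end{equation}
where $\gamma$ is a standard real Gaussian variable.
\end{thm}

The KPZ relation \cite{DS} for uniform random surfaces associates to a set of size $n^{1-\delta}$ the Euclidean dimension $2-\frac43\delta^2-\frac23\delta$. For $n^{7/8}$, $n^{3/4}$ and the reciprocal window width $n^{1/4}$, it gives $91/48$, $7/4$ and $3/4$. These are the dimensions of the clusters, interfaces and pivotal points of critical planar percolation. It is in this sense that our results confirm the percolation prediction. We make no claim about Euclidean sizes, about convergence of the ovals as curves, or about the Gaussian ensemble of \cite{LL}.

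\subsection*{Outline of the paper}
Section \ref{sec:prelim} encodes the lemniscate by a random tree, and Section \ref{sec:exact} contains the exact solution. Theorems \ref{thm:count} and \ref{thm:giant} are proved in Section \ref{sec:off}, and Theorem \ref{thm:window} in Section \ref{sec:window}.

\section{Preliminary Results}\label{sec:prelim}

We need the following classical formula; see \cite{GJ} for a proof.

\begin{thm}[Hurwitz]\label{thm:hurwitz}
A permutation of $d$ letters with cycle lengths $j_1,\dots,j_\ell$ has exactly
\[
(d+\ell-2)!\,d^{\ell-3}\prod_i j_ic_{j_i}
\]
ordered factorizations into $d+\ell-2$ transpositions that generate a transitive group.
\end{thm}

Define a tree $T_n$ as follows. Its black vertices are the components of $\Lambda_n$, its white vertices are the components of $\{|r_n|>t\}$, and its edges are the ovals. Each edge $e$ carries its degree $k_e$. A vertex $v$ has \emph{valence} $\ell_v$ and \emph{degree} $d_v=\sum_{e\ni v}k_e$. For any properly two-colored tree $T$ with at least one edge and positive integer labels $k_e$, put $|T|=\sum k_e$ and
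\begin{equation}\label{eq:weight}
\operatorname{wt}(T)=\frac1{|\operatorname{Aut}T|}\prod_e k_ec_{k_e}^2(xy)^{k_e+1}\prod_{v\text{ black}}\frac{d_v^{\ell_v-3}}{x^2}\prod_{v\text{ white}}\frac{d_v^{\ell_v-3}}{y^2}.
\end{equation}

\begin{lemma}\label{lem:tree}
If $|T|=n$, then $\PP(T_n=T)=\operatorname{wt}(T)/Z_n$, where $Z_n=n^{n-3}/n!$.
\end{lemma}

\begin{proof}
The number $m$ of critical values inside the circle of radius $t$ is binomial with parameters $2n-2$ and $x$. Take a base point on the circle, label its preimages at random, and choose standard loops around the inner and then the outer critical values, each staying on its own side. By Riemann's existence theorem, the classes of rational functions correspond to the conjugacy classes of transitive factorizations $\pi_1\cdots\pi_{2n-2}=1$ into transpositions. Conjugation acts freely since $n\ge3$. Hence the monodromy is uniform among the $(2n-2)!\,n^{n-3}$ factorizations, independently of $m$. A given value of $m$ together with a given factorization therefore has probability $n^{3-n}x^my^{m'}/(m!\,m'!)$, where $m'=2n-2-m$.

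The ovals are the cycles of $\pi=\pi_1\cdots\pi_m$. The black vertices are the orbits of the first $m$ factors, and the white vertices are the orbits of the remaining ones. Each vertex is a planar domain, so it contains $d_v+\ell_v-2$ critical points by the Riemann--Hurwitz formula.

Conversely, fix $\pi$ and two partitions of its cycles, black and white, with incidence graph $T$. There are $n!/(|\operatorname{Aut}T|\prod k_e)$ ways to do so. On each black block choose a factorization of $\pi$ as in Theorem \ref{thm:hurwitz}, and shuffle these factorizations in any way. Do the same for $\pi^{-1}$ on the white blocks. Since $T$ is a tree, the result is a transitive factorization of the identity of length $\sum_v(d_v+\ell_v-2)=2n-2$. The number of shuffles is $m!\,m'!/\prod_v(d_v+\ell_v-2)!$. Multiplying these factors gives the lemma.
\end{proof}

For a function $X$ on trees let $\G[X]=\sum_T\operatorname{wt}(T)X(T)z^{|T|}$, so that $\E X=[z^n]\G[X]/Z_n$. Let $\tau=\tau(z)$ be the power series solving $\tau e^{-\tau}=z$. It is analytic, with $|\tau|<1$, in $|z|<1/e$. Put $\vartheta=\tau\,d/d\tau$, so that $z\,d/dz=(1-\tau)^{-1}\vartheta$. A change of variable in Cauchy's integral gives
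\begin{equation}\label{eq:lagrange}
[z^m]F=[\tau^m]\,(1-\tau)e^{m\tau}F=\frac1m[\tau^m]\,e^{m\tau}\vartheta F\qquad(m>0).
\end{equation}
This also holds for half-integers $m$ when $F$ is $\sqrt z$ times a power series. Define
\[
\av F=\frac{n!}{n^n}[\tau^n]\,e^{n\tau}F,\qquad\text{so that}\qquad \av{\tau^m}=\omega_{n,m}:=\prod_{0\le i<m}\Big(1-\frac in\Big).
\]
Then \eqref{eq:lagrange} yields
\begin{equation}\label{eq:mean}
\E X=n^2\av{\vartheta\G[X]},\qquad \av{\vartheta F}=n\av{(1-\tau)F}.
\end{equation}
If $F$ is entire in $\tau$, then
\begin{equation}\label{eq:gauss}
\av F=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^{\pi}F(e^{i\theta})\,e^{n(e^{i\theta}-1-i\theta)}\,d\theta .
\end{equation}
In the variable $\gamma=\sqrt n\,\theta$, the kernel tends to the standard Gaussian density and is bounded by $Ce^{-\gamma^2/5}$. In particular $\av F\to F(1)$ for a fixed entire $F$.

\section{Exact solution of the model}\label{sec:exact}

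All series in this section are formal. Put
\[
s=xy\tau,\qquad \sigma=\sqrt{1-4s},\qquad \eta=\frac{1-\sigma}2,\qquad S=2\eta+\log(1-\eta),\qquad \zeta=se^{-2S}.
\]
Then $\vartheta=s\,d/ds$, and
\[
\eta(1-\eta)=s,\qquad \vartheta S=\eta,\qquad \vartheta\log\zeta=\sigma,\qquad \sigma^2-\Delta^2=4xy(1-\tau).
\]
Let $f_k=J_k(2k\sqrt s)$ and $g_k=2\sqrt s\,J_k'(2k\sqrt s)$. Bessel's equation reads
\begin{equation}\label{eq:ode}
\vartheta f_k=\tfrac k2g_k,\qquad \vartheta g_k=\tfrac k2\sigma^2f_k .
\end{equation}
Define vectors and matrices, indexed by the positive integers, by
\[
p_k=\sqrt k\,c_k\zeta^{k/2},\qquad \ff_k=\frac{f_k}{\sqrt k},\qquad \bg_k=\frac{g_k}{\sqrt k},\qquad K_{jk}=\frac{p_jp_k}{j+k},\qquad N=\operatorname{diag}(1,2,\dots).
\]

\begin{lemma}\label{lem:cauchy}
The following identities hold.
\begin{enumerate}[(a)]
\item $(1-K)\ff=(1+K)\bg=N^{-1}p$.
\item $1+p^T\ff=\sigma^{-1/2}$, \ $1-p^T\bg=\sigma^{1/2}$, \ $p^TN^{-1}\ff=S$, \ $p^TN^{-1}\bg=2s-S$.
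\item $\vartheta(1-K)^{-1}_{kl}=\frac12\sqrt{kl}\,g_kg_l$ \ and \ $\vartheta(1+K)^{-1}_{kl}=-\frac12\sqrt{kl}\,\sigma^2f_kf_l$.
\item $\sum_kf_k^2=\frac1{2\sigma}-\frac12$ \ and \ $p^TK(1-K^2)^{-1}p=\frac1{24\sigma^3}-\frac1{8\sigma}+\frac1{12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the order as a variable $\nu$, and set
\[
F(\nu)=\sum_{m\ge0}\frac{(-\nu^2s)^m}{m!\,(\nu+1)\cdots(\nu+m)},\qquad \Phi=e^{\nu S}F,\qquad \Psi=e^{\nu S}\Big(F+\frac2\nu\vartheta F\Big).
\]
We have $f_k=c_ks^{k/2}F(k)$, hence $\ff_k=p_k\Phi(k)/k$ and $\bg_k=p_k\Psi(k)/k$. In $\Phi$ and $\Psi$, the coefficient of each power of $s$ is a rational function of $\nu$ with at most simple poles, located at negative integers. The series gives $\operatorname{Res}_{\nu=-j}F=-jc_j^2s^jF(j)$. Applying $1-\frac2j\vartheta$ to this identity gives the residue of $F+\frac2\nu\vartheta F$. Thus
\[
\operatorname{Res}_{\nu=-j}\Phi=-jp_j\ff_j,\qquad \operatorname{Res}_{\nu=-j}\Psi=jp_j\bg_j .
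\]

Next we examine $\nu\to\infty$. Since $\vartheta(\vartheta+\nu)F=-\nu^2sF$, the series $R=\vartheta\log\Phi=\sum_{m\ge1}R_ms^m$ satisfies
\[
\vartheta R+R^2+\nu\sigma R=\nu s/\sigma .
\]
By induction $(m+\nu)R_m=O(\nu)$, so every $R_m$ is bounded at infinity. Comparing powers of $\nu$ gives $R=s\sigma^{-2}-(s+s^2)\sigma^{-5}\nu^{-1}+O(\nu^{-2})$, coefficientwise. Integrating, and using $\Psi=(\sigma+2R/\nu)\Phi$, we find
\begin{equation}\label{eq:debye}
\Phi=\sigma^{-1/2}\Big(1+\frac B\nu\Big)+O(\nu^{-2}),\qquad \Psi=\sigma^{1/2}\Big(1+\frac{B+2s\sigma^{-3}}\nu\Big)+O(\nu^{-2}),
\end{equation}
where $B=\frac1{12}+\frac1{8\sigma}-\frac5{24\sigma^3}$. Since $\Phi(0)=\Psi(0)=1$, the partial fraction expansions are
\[
\Phi(\nu)=1+\sum_j\frac\nu{\nu+j}\,p_j\ff_j,\qquad \Psi(\nu)=1-\sum_j\frac\nu{\nu+j}\,p_j\bg_j .
\]
Taking $\nu=k$ proves (a). Letting $\nu\to\infty$ proves the first half of (b). The second half follows from $\Phi'(0)=S$ and $\Psi'(0)=S-2s$. The terms of order $1/\nu$ in \eqref{eq:debye} give
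\begin{equation}\label{eq:next}
p^TN\ff=-\sigma^{-1/2}B,\qquad p^TN\bg=\sigma^{1/2}(B+2s\sigma^{-3}).
\end{equation}

From $NK+KN=pp^T$ together with (a) and (b), we obtain
\begin{equation}\label{eq:resolvent}
(1-K)N\bg=\sigma^{1/2}p,\qquad (1+K)N\ff=\sigma^{-1/2}p .
\end{equation}
As $\vartheta K=\frac\sigma2pp^T$, this proves (c). Add $N(1-K)\ff=p$ to the second identity in \eqref{eq:resolvent} and pair with $\ff$. This gives $2\ff^TN\ff=(\sigma^{-1/2}+1)(\sigma^{-1/2}-1)$, the first half of (d). Finally, $2K(1-K^2)^{-1}=(1-K)^{-1}-(1+K)^{-1}$. So \eqref{eq:next} and \eqref{eq:resolvent} give $p^TK(1-K^2)^{-1}p=B+s\sigma^{-3}$, which is the second half.
\end{proof}

An edge of degree $k$ splits a tree into a \emph{black side}, rooted at the black endpoint, and a \emph{white side}. Let $x^{-2}A_k^+$ and $y^{-2}A_k^-$ be the generating functions of such sides. They are weighted as in \eqref{eq:weight}, without the factor $e_k=kc_k^2(xy)^{k+1}z^k$ of the splitting edge. We write the formulas for black vertices. Those for white vertices follow by exchanging $x$ and $y$, which changes the sign of $\Delta$.

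Put $h_j=e_jy^{-2}A_j^-$ and $\phi(w)=\sum h_jw^j$. A black vertex with $i$ distinguished edges of total degree $k$, together with everything attached to its other edges, has weight $x^{-2}V_{i-3}(k)$, where
\[
V_a(k)=\sum_{\ell\ge0}\frac1{\ell!}\sum_{j_1,\dots,j_\ell}(k+j_1+\dots+j_\ell)^{\ell+a}h_{j_1}\cdots h_{j_\ell}=\sum_{d\ge1}d^a\,[w^{d-k}]e^{d\phi(w)} .
\]
Here $d$ is the degree of the vertex, and the term $\ell=0$ is omitted if $k=0$. Let $u(\omega)$ solve $u(\omega)=\omega e^{\phi(u(\omega))}$. Lagrange inversion gives
\begin{equation}\label{eq:kemperman}
u(\omega)^k=\sum_d\omega^d\,\frac kd\,[w^{d-k}]e^{d\phi(w)}\quad(k\ge1),\qquad \log\frac{u(\omega)}\omega=\sum_d\frac{\omega^d}d\,[w^d]e^{d\phi(w)} .
\end{equation}
Write $u=u(1)$, $G_j=h_ju^j$ and $H=(1-\sum jG_j)^{-1}$. Differentiating and integrating \eqref{eq:kemperman} with respect to $\log\omega$, we get
\begin{equation}\label{eq:V}
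V_0(k)=Hu^k,\qquad V_{-1}(k)=\frac{u^k}k,\qquad A_k^+=V_{-2}(k)=\frac{u^k}k\Big(\frac1k-\sum_j\frac{jG_j}{j+k}\Big),
\end{equation}
together with $V_{-1}(0)=\log u$ and $V_0(0)=H-1$. Let $u_-$ be the white analogue of $u$.

\begin{prop}\label{prop:solution}
Let $a_k^\pm=(g_k\pm\Delta f_k)/(2xyk^{3/2})$. Then
\[
u=e^{x\tau-S},\qquad x^{-1}p_ku^{-k}A_k^+=a_k^+,\qquad G_j=xp_ja_j^-,\qquad H=\frac{\sqrt\sigma\,(\sigma-\Delta)}{2x(1-\tau)} .
\]
\end{prop}

\begin{proof}
Every $h_j$ is divisible by $z$. Hence the equations $u=e^{\phi(u)}$ and $A_k^+=V_{-2}(k)$, with their white analogues, have a unique solution in power series. Define $u$ and $A_k^+$ by the first two formulas of the statement, and $u_-$ and $A_k^-$ by symmetry. We check that they solve the equations.

We have $xyz\,uu_-=\zeta$, so that
\begin{equation}\label{eq:edge}
e_j(uu_-)^j=xy\,p_j^2 .
\end{equation}
Thus $G_j=xp_ja_j^-$. Note that $Na^\pm=(\bg\pm\Delta\ff)/(2xy)$ and $1+\Delta=2y$. By Lemma \ref{lem:cauchy}(b),
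\[
\phi(u)=\sum G_j=\frac{2s-S-\Delta S}{2y}=x\tau-S=\log u .
\]
The last equation in \eqref{eq:V} becomes $Na^++KNa^-=x^{-1}N^{-1}p$, which holds by Lemma \ref{lem:cauchy}(a). Finally, Lemma \ref{lem:cauchy}(b) gives $1/H=(\sigma+\Delta)/(2y\sqrt\sigma)$, and this is equivalent to the stated formula.
\end{proof}

This gives a simple rule for trees with a marked path. For each edge of the path, of degree $j$ say, collect the factors $u^j$ and $u_-^j$ from its endpoints and use \eqref{eq:edge}. Then give $xp_j$ to its black endpoint and $yp_j$ to its white endpoint. By \eqref{eq:V} we obtain the following.

\noindent{\bf Path rule}: An inner vertex of the path, between edges of degrees $j$ and $j'$, contributes $K_{jj'}$. An end vertex, on an edge of degree $k$, contributes $a_k^+$ if it is black and $a_k^-$ if it is white. A black end vertex counted with the square of its degree contributes $x^{-1}Hp_k$.

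Put $U_{kl}=\int_0^sg_kg_l\,ds/s$ and $\widetilde U_{kl}=\int_0^s\sigma^2f_kf_l\,ds/s$. By \eqref{eq:ode},
\begin{equation}\label{eq:UU}
kU_{kl}+l\widetilde U_{kl}=2f_kg_l,\qquad lU_{kl}+k\widetilde U_{kl}=2g_kf_l .
\end{equation}

\begin{prop}\label{prop:exact}
For all $n\ge3$ and $t>0$,
\begin{gather}
\E X_k=n\av{\frac{g_k^2+\sigma^2f_k^2}{2xyk}},\qquad \E\sum_ik_i^3=n\av{\vartheta(\tau\sigma^{-3})},\label{eq:E1}\\
\E[X_kX_l-\delta_{kl}X_k]=\frac{n^2}{4x^2y^2kl}\av{(g_k^2+\Delta^2f_k^2)(g_l^2+\Delta^2f_l^2)+4xy(1-\tau)E_{kl}},\label{eq:E2}\\
\E\sum_id_i^2=\frac{n^2}{2x^2}\av{\sigma-\Delta},\qquad \E\sum_id_i^3=\frac{n^3}{2x^3}\av{\sqrt\sigma\,(\sigma-\Delta)},\label{eq:E3}\\
\G\Big[\sum_{i\ne j}d_i^2d_j^2\Big]=\frac{H^2}{x^2}\Big(\frac1{24\sigma^3}-\frac1{8\sigma}+\frac1{12}\Big),\label{eq:E4}
\end{gather}
where $E_{kl}=\Delta^2f_k^2f_l^2+\frac12(kf_kg_l+lg_kf_l)U_{kl}$.
\end{prop}

\begin{proof}
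The path rule gives $\G[X_k]=a_k^+a_k^-$. By \eqref{eq:ode}, $\vartheta\G[X_k]=(1-\tau)f_kg_k/(xyk^2)$. Using both parts of \eqref{eq:mean}, we get $\E X_k=n\av{\vartheta(f_kg_k)}/(xyk^2)$. This is the first formula in \eqref{eq:E1}. The second follows because $\sum kf_kg_k=\vartheta\sum f_k^2=s\sigma^{-3}$.

A path whose first and last edges have degrees $k$ and $l$ has ends of the same color exactly when its number $i$ of inner vertices is odd. Therefore
\begin{align*}
\G[X_kX_l-\delta_{kl}X_k]&=(a_k^+a_l^++a_k^-a_l^-)\sum_{i\text{ odd}}(K^i)_{kl}+(a_k^+a_l^-+a_k^-a_l^+)\sum_{i\ge2\text{ even}}(K^i)_{kl}\\
&=\frac{g_kg_lU_{kl}+\Delta^2f_kf_l\widetilde U_{kl}}{4x^2y^2kl},
\end{align*}
by Lemma \ref{lem:cauchy}(c). Apply $\vartheta$, and note that \eqref{eq:UU} implies
\[
\tfrac12(kf_kg_l+lg_kf_l)U_{kl}+\tfrac12(kg_kf_l+lf_kg_l)\widetilde U_{kl}=f_k^2g_l^2+g_k^2f_l^2 .
\]
This gives \eqref{eq:E2}. Next, $\G[\sum d_i^2]=x^{-2}V_{-1}(0)=x^{-2}(x\tau-S)$ and $\G[\sum d_i^3]=x^{-2}(H-1)$. Now \eqref{eq:E3} follows from \eqref{eq:mean}, since $\av\tau=1$ and $x-\eta=(\sigma-\Delta)/2$. Finally, \eqref{eq:E4} is the path rule combined with Lemma \ref{lem:cauchy}(d).
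\end{proof}

\begin{example}
For $n=3$ there are $24$ factorizations, and $\pi_1\pi_2$ is a $3$-cycle in $18$ of them. Direct counting gives $\E X_3=\frac92x^2y^2$ and $\E\sum d_i^2=9-6y^2-4xy^3$, in agreement with \eqref{eq:E1} and \eqref{eq:E3}.
\end{example}

\section{Proofs of Theorem \ref{thm:count} and Theorem \ref{thm:giant}}\label{sec:off}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The functions averaged in the formula for $\E X_k$ and in \eqref{eq:E2} are entire in $\tau$. At $\tau=1$ we have $\sigma^2=\Delta^2$ and $2\sqrt s=\varepsilon$. Hence $\E X_k/n\to\kappa_k$ and $\E X_k^2/n^2\to\kappa_k^2$, which is the first claim. The deterministic bound $\sum_{k>L}X_k\le n/L$ allows us to sum over $k$.

Summing $d_v+\ell_v-2$ over the black vertices shows that $\Lambda_n$ has $(n+\sum X_k-m)/2$ components, with $m$ as in the proof of Lemma \ref{lem:tree}. Since $m/n\to2x$ in $L^2$, the last claim follows.
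\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:giant}]
In both cases $n\Delta^4\to\infty$.

\noindent\textbf{Step 1: Moment estimates.}
We use $0\le\omega_{n,m}\le e^{-m(m-1)/2n}$ and
\[
1-\omega_{n,m}\le\min\Big(1,\frac1n\binom m2\Big),\qquad 1-\omega_{n,m}=\frac1n\binom m2+O\Big(\frac1{n^2}\binom m2^2\Big).
\]
The coefficient of $\tau^m$ in $\vartheta(\tau\sigma^{-3})$ is at most $Cm^{3/2}(1-\Delta^2)^{m-1}$. So \eqref{eq:E1} gives, for all $t$,
\begin{equation}\label{eq:k3}
\E\sum k_i^3\le Cn\min(|\Delta|^{-5},n^{5/4}).
\end{equation}
This proves the claim about $k_1$.

For $0<a<2$ we have $\sigma^a=1-\sum_{m\ge1}\gamma_m(4s)^m$ with $0<\gamma_m\le Cm^{-1-a/2}$. Therefore
\begin{equation}\label{eq:sigma}
0\le\av{\sigma^a}-|\Delta|^a=\sum_{m\ge2}\gamma_m(1-\Delta^2)^m(1-\omega_{n,m})\le C\min\big(n^{-1}|\Delta|^{a-4},\,n^{-a/4}\big).
\end{equation}
For $a=1$, the finer estimate on $\omega_{n,m}$ shows that this sum equals
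\[
\frac{2x^2y^2}{n|\Delta|^3}\big(1+O(n^{-1}\Delta^{-4})\big).
\]
In case (b) we have $\Delta>0$. Hence \eqref{eq:E3} gives $\E\sum d_i^2\sim ny^2/\Delta^3=o(n^{7/4})$, and (b) follows.

\noindent\textbf{Step 2: Uniqueness of the giant component.}
Let $x\ge1/2$. For $|\tau|<1$ we have $|\Delta|\le|\sigma|\le\sqrt2$, so the right side of \eqref{eq:E4} is bounded by $C|1-\tau|^{-2}$. Evaluate the middle expression of \eqref{eq:lagrange} as an integral over the circle $\tau=e^{i\theta-1/\sqrt n}$. There $|1-\tau|\ge c/\sqrt n$ and $|e^{n\tau}\tau^{-n}|\le Ce^{n-cn\theta^2}$. So the coefficient of $z^n$ is $O(e^n)$. Since $Z_n\asymp e^nn^{-7/2}$,
\begin{equation}\label{eq:second}
\E\Big(\sum_{i\ge2}d_i^2\Big)^2\le\E\sum_{i\ne j}d_i^2d_j^2\le Cn^{7/2}.
\end{equation}
In particular $\E d_2=O(n^{7/8})$.

\noindent\textbf{Step 3: Size of the giant component.}
In case (a), put $\Theta=\sqrt{|\Delta|}/x=\sqrt{1-t^{-4}}$, and note that $n^{7/8}=o(n\Theta)$. By \eqref{eq:E3} and \eqref{eq:sigma}, $\E\sum d_i^2\sim(n\Theta)^2$ and $\E\sum d_i^3\sim(n\Theta)^3$. By \eqref{eq:second}, the terms with $i\ge2$ are negligible in both sums. Thus $D=d_1/(n\Theta)$ satisfies $\E D^2\to1$ and $\E D^3\to1$. It follows that
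\[
\E(D-1)^2\le\E\big[(D-1)^2(2D+1)\big]=2\E D^3-3\E D^2+1\to0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:window}}\label{sec:window}

Now $n^{1/4}\Delta\to-\lambda$. Throughout, $n$ is large and constants may depend on the sequence $t_n$. By \eqref{eq:k3}, \eqref{eq:E3} and \eqref{eq:sigma},
\begin{equation}\label{eq:tight}
\E\sum(k_i/n^{3/4})^3+\E\sum(d_i/n^{7/8})^2\le C .
\end{equation}
We will show that the ovals of degree about $\beta n^{3/4}$, with $\beta$ small, are so numerous that marking one of them hardly changes the law of the tree. The two sides of a marked oval can then be treated as branching processes.

\noindent\textbf{Step 1: Counting ovals.}
We use the classical facts that $J_k>0$ on $(0,k]$, and that $J_k(k)\sim(2/k)^{1/3}\Ai(0)$ and $J_k'(k)\sim-(2/k)^{2/3}\Ai'(0)$; see \cite[\S\S10.19, 10.21]{DLMF}. By \eqref{eq:ode}, $g_k$ is positive and increasing for $0<s\le1/4$.

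\begin{lemma}\label{lem:airy}
Put $4s=\exp(-(2/k)^{2/3}w)$, $\tilde f_k(w)=(k/2)^{1/3}f_k$ and $\tilde g_k(w)=-(k/2)^{2/3}g_k$. Then $(\tilde f_k,\tilde g_k)\to(\Ai,\Ai')$ locally uniformly as $k\to\infty$. For $\operatorname{Re}w\ge0$, these functions and their first derivatives are bounded by $C\exp(C|w|^{3/2})$, uniformly in $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $\tilde f_k'=\tilde g_k$ and $\tilde g_k'=(k/2)^{2/3}\sigma^2\tilde f_k$. The coefficient $(k/2)^{2/3}\sigma^2$ tends to $w$ locally uniformly, and its modulus is at most $|w|$ when $\operatorname{Re}w\ge0$. The initial values at $w=0$ converge, so the solutions converge. For the bound at a point $w_0$, apply Gronwall's inequality to $\max(1,|w_0|^{1/2})|\tilde f_k|+|\tilde g_k|$ on the segment $[0,w_0]$.
\end{proof}

From now on write $\tau=e^{-\xi/\sqrt n}$ with $\operatorname{Re}\xi\ge0$. Then $w=(k/2)^{2/3}(\xi/\sqrt n-\log(1-\Delta^2))$ has nonnegative real part. If $k/n^{3/4}\to b$, then $w\to(b/2)^{2/3}(\lambda^2+\xi)$. Formula \eqref{eq:intensity} now follows from \eqref{eq:E1}, \eqref{eq:gauss} and dominated convergence.

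\begin{lemma}\label{lem:many}
Let $I$ be the set of integers in $[\beta n^{3/4},2\beta n^{3/4}]$ and let $Y=\sum_{k\in I}X_k$. For small $\beta>0$ and $n\ge n_0(\beta)$ we have $\E X_k\asymp nk^{-7/3}$ on $I$ and $\E(Y/\E Y-1)^2\le C\beta^{2/3}$, with constants independent of $\beta$.
\end{lemma}

\begin{proof}
On the circle $|\tau|=1$, write $F\lesssim F'$ if $|F|\le Ce^{C|\xi|^{3/2}}F'$ with $C$ independent of $\beta$. Let $k,l\in I$. Then $\Delta^2$, $\sigma^2$ and $1-\tau$ are all $\lesssim\beta^{2/3}k^{-2/3}$, and Lemma \ref{lem:airy} gives
\[
f_k\lesssim k^{-1/3},\qquad g_k-J_k'(k)\lesssim\beta^{2/3}k^{-2/3}.
\]
At $\tau=1$ both $U_{kk}$ and $\widetilde U_{kk}$ are nonnegative, so $U_{kk}\le Ck^{-2}$ by \eqref{eq:UU}. The Cauchy--Schwarz inequality gives the same bound for $U_{kl}$. Integrating $g_kg_l$ along the circle yields $U_{kl}\lesssim k^{-2}$, and hence $E_{kl}\lesssim k^{-2}$. Inserting these bounds in \eqref{eq:E1} and \eqref{eq:E2}, and using \eqref{eq:gauss}, we obtain
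\[
\E X_k=n\kappa_k(1)\big(1+O(\beta^{2/3})\big),\qquad \E[X_kX_l-\delta_{kl}X_k]=n^2\kappa_k(1)\kappa_l(1)\big(1+O(\beta^{2/3})\big).
\]
Since $\E Y\asymp\beta^{-4/3}$, the lemma follows by summation.
\end{proof}

\noindent\textbf{Step 2: The two sides of an oval.}
The \emph{mass} $M$ of a side of an edge of degree $k$ is $k/2$ plus the sum of the degrees of the other edges of that side. The two masses add up to $n$. Put
\[
\A_k^\pm=e^{\pm k\Delta(1-\tau)/2}\,a_k^\pm .
\]
Since $u_-/u=e^{\Delta\tau}$, Proposition \ref{prop:solution} shows that $\A_k^\pm$ is a positive constant times $z^{k/2}A_k^\pm$. It therefore counts sides by mass, and $\G[X_k]=\A_k^+\A_k^-$.

Let $z_1=\exp(-1-(1+o(1))/2n)$ be the value of $z$ at $\xi=1$. Let $\Q_k^\pm$ be the probability measure on sides that is proportional to the weight times $z_1^M$. Under it, the sides attached to the root vertex are independent given their degrees $j$, with laws $\Q_j^\mp$. The counting series of Section \ref{sec:exact} have nonnegative coefficients and are analytic in $|z|<1/e$, so the identities between them hold numerically at $z_1$. We omit the sign $\pm$ when it is irrelevant.

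\begin{lemma}\label{lem:local}
Let $\delta>0$ and $k\le2n^{3/4}$.
\begin{enumerate}[(a)]
\item Let $\mathcal E$ be a set of sides of one color. The expected number of ovals of degree $k$ with one side in $\mathcal E$ and the other of mass at least $\delta n$ is at most $C_\delta\,nk^{-7/3}\Q_k(\mathcal E)$.
\item If $m\in k/2+\mathbb Z$ and $(k/n^{3/4},m/n)$ has a limit in $(0,\infty)^2$, then $n^{21/8}e^{-m}[z^m]\A_k$ converges to a continuous function of that limit.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:ode} we compute
\begin{equation}\label{eq:DA}
z\frac{d\A_k^+}{dz}=e^{k\Delta(1-\tau)/2}\,\frac{f_k+\Delta g_k}{4xy\sqrt k}.
\end{equation}
Applying \eqref{eq:lagrange} to this function gives
\[
[z^m]\A_k^+=\frac{\sqrt k}{8xy\,m^2}\,[\tau^m]\,e^{m\tau+k\Delta(1-\tau)/2}\big((1-\Delta^2\tau)g_k+\Delta(\sigma^2-\tau)f_k\big).
\]
Write this as an integral over $|\tau|=1$, as in \eqref{eq:gauss}. Lemma \ref{lem:airy} yields (b), and also the bound $[z^m]\A_k\le C_\delta e^mk^{-1/6}n^{-5/2}$ for $\delta n\le m\le n$. For black sides, the expectation in (a) equals
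\[
Z_n^{-1}\A_k^+(z_1)\;\Q_k^+\big[z_1^{-M}\,[z^{n-M}]\A_k^-\,;\ \mathcal E,\ M\le(1-\delta)n\big].
\]
Since $z_1^{-M}\le Ce^M$ and $\A_k^+(z_1)\le Ck^{-13/6}$, part (a) follows.
\end{proof}

We record some estimates at $z=z_1$. There $n^{1/4}\sigma\to\sqrt{\lambda^2+1}$ and $\log(e^2\zeta)\sim-\frac23\sigma^3$, and $n^{-1/8}H$ has a positive limit. Stirling's inequality gives $p_j^2\le(e^2\zeta)^j/2\pi$. By Hilbert's inequality, the matrix $(1/(j+k))$ has norm at most $\pi$ on $\ell^2$. Hence
\begin{equation}\label{eq:norms}
\|K\|\le\tfrac12,\qquad \|p\|\le Cn^{3/8},\qquad \|(K_{kl})_l\|\le Ck^{-1/2}.
\end{equation}
Since $a_j^\pm\ge0$, we have $|\Delta f_j|\le g_j\le J_j'(j)$. So for all $j$,
\begin{equation}\label{eq:tail}
a_j^\pm\le Cj^{-13/6},\qquad G_j\le Cj^{-13/6}.
\end{equation}
If $k\to\infty$ and $k/n^{3/4}\to b\ge0$, then Lemma \ref{lem:airy} gives, locally uniformly in $\xi$,
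\begin{equation}\label{eq:Alimit}
k^{13/6}\A_k^\pm\to2^{5/3}e^{\mp b\lambda\xi/2}\big(-\Ai'(w)\mp\lambda(b/2)^{1/3}\Ai(w)\big),\qquad w=(b/2)^{2/3}(\lambda^2+\xi).
\end{equation}
This limit is positive for $\xi>0$, because $\Ai'(w)^2-w\Ai(w)^2=\int_w^\infty\Ai^2>0$. For fixed $k$ we have $a_k^\pm\to2k^{-3/2}J_k'(k)>0$. By compactness, $a_k^\pm\asymp k^{-13/6}$ at $z_1$ for $k\le b_0n^{3/4}$, for any fixed $b_0$.

Fix $\epsilon_0>0$. Call an edge \emph{large} if its degree is at least $\epsilon_0n^{3/4}$, and a vertex \emph{large} if its degree is at least $\epsilon_0n^{7/8}$. In a side, the \emph{depth} of a vertex, or of an edge other than the splitting edge, is its graph distance from the root vertex.

\begin{lemma}\label{lem:Q}
Fix $b_0$ and let $k\le b_0n^{3/4}$.
\begin{enumerate}[(a)]
\item $\Q_k[M]\le Ck^{4/3}$.
\item The $\Q_k$-expected number of large edges and vertices at depth $i$ is at most $C_{\epsilon_0}2^{-i}(k/n^{3/4})^{5/3}$.
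\item If $k/n^{3/4}$ is bounded away from $0$, then $n/M$ is tight under $\Q_k$, and the degree $d$ of the root vertex satisfies $\Q_k[n^{7/8}/d]\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows on dividing \eqref{eq:DA} by $\A_k^+$.

For (b) we use the path rule. The expected number of edges of degree $l$ at depth $i$ is $(K^{i+1})_{kl}\,a_l/a_k$. The expected sum of the squared degrees of the vertices at depth $i$ is $x^{-1}H(K^ip)_k/a_k$ if they are black, and similarly if they are white. By \eqref{eq:tail}, the vector $(a_l)_{l\ge\epsilon_0n^{3/4}}$ has norm at most $C_{\epsilon_0}n^{-5/4}$. By \eqref{eq:norms}, the first quantity, summed over large edges, is at most $C_{\epsilon_0}2^{-i}k^{5/3}n^{-5/4}$. The second is at most $C2^{-i}k^{5/3}n^{1/2}$, and we divide it by $\epsilon_0^2n^{7/4}$.

For (c) we may assume that $k/n^{3/4}\to b>0$. The transform $\Q_k[e^{-qM/n}]=\A_k(z_1e^{-q/n})/\A_k(z_1)$ converges by \eqref{eq:Alimit}, with $\xi=\sqrt{1+2q}$ in the numerator. The limit tends to $0$ as $q\to\infty$, so $n/M$ is tight.

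To treat $d$, put
\[
\mu_k(d)=u^{-k}\,\frac kd\,[w^{d-k}]e^{d\phi(w)},\qquad \psi(\alpha)=\alpha-\sum_jG_j(1-e^{-j\alpha}),\qquad m_i=\sum_dd^{-i}\mu_k(d).
\]
The root degree has the law $d^{-1}\mu_k(d)/m_1$, so $\Q_k[1/d]=m_2/m_1$. The function $\psi'$ is increasing and concave on $[0,\infty)$, and $\psi'(0)=1/H>0$. By \eqref{eq:kemperman}, $\sum_d\mu_k(d)e^{-\psi(\alpha)d}=e^{-k\alpha}$. Hence
\[
m_1=\int_0^\infty e^{-k\alpha}\psi'\,d\alpha\ge\frac{\psi'(1/k)}{ek},\qquad m_2=\int_0^\infty e^{-k\alpha}\psi\psi'\,d\alpha\le\frac{11\,\psi'(1/k)^2}{k^2},
\]
where we used $\psi(\alpha)\le\alpha\psi'(\alpha)$ and $\psi'(\alpha)\le(1+k\alpha)\psi'(1/k)$. Thus $m_2\le Cm_1^2$. Finally $m_1=ku^{-k}A_k^+=xka_k^+/p_k$, so $n^{7/8}m_1$ has a positive finite limit.
\end{proof}

\noindent\textbf{Step 3: Convergence of one side.}
Let $\varphi_1,\varphi_2\ge0$ be bounded continuous functions that vanish on $[0,\epsilon_0]$. For a tree, or for a side without its splitting edge, put
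\[
\Xi=\sum_e\varphi_1(k_e/n^{3/4})+\sum_{v\text{ black}}\varphi_2(d_v/n^{7/8}).
\]

\begin{lemma}\label{lem:side}
For every $q\ge0$, the quantity $\Q_k^\pm[e^{-qM/n-\Xi}]$ converges whenever $k/n^{3/4}\to b>0$.
\end{lemma}

\begin{proof}
Let $L_i^\pm(k)$ be the same quantity with $\Xi$ restricted to depths less than $i$. By Lemma \ref{lem:Q}(b), it suffices to prove that each $L_i^\pm(k)$ converges. We use induction on $i$. The case $i=0$ was treated in the proof of Lemma \ref{lem:Q}(c). We give the inductive step for a black root; for a white root the term $\varphi_2$ below is absent.

Put $\chi_j=e^{-\varphi_1(j/n^{3/4})}L_i^-(j)$. By Lemma \ref{lem:Q}(a) and (b), $0\le1-\chi_j\le C(j/n^{3/4})^{4/3}$ for all $j$. Define $\tilde\mu_k\le\mu_k$ by replacing $h_j$ with $\chi_jh_j$ in $\phi$, keeping the prefactor $u^{-k}$. The mass of a side is $d/2$ plus the masses of the sides attached to its root. Therefore
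\begin{equation}\label{eq:recursion}
L_{i+1}^+(k)=\frac1{m_1}\sum_d\frac1d\,e^{-qd/2n-\varphi_2(d/n^{7/8})}\,\tilde\mu_k(d).
\end{equation}
By \eqref{eq:kemperman}, for $q'>0$ we have $\sum_d\tilde\mu_k(d)e^{-q'd}=e^{-k\alpha}$, where $\alpha>0$ is the unique solution of
\[
q'=\tilde\psi(\alpha):=\frac\alpha H+\sum_jG_j(e^{-j\alpha}-1+j\alpha)-\sum_jG_j(1-\chi_j)e^{-j\alpha}.
\]
When $j/n^{3/4}\to b'>0$, the quantity $n^{13/8}G_j=n^{13/8}xp_ja_j^-$ converges, and so does $\chi_j$, by induction. View the sums in $n^{7/8}\tilde\psi(\alpha n^{-3/4})$ as Riemann sums in $b'$. By \eqref{eq:tail} they are dominated by the integrable function $C_\alpha\min(b'^{-5/6},b'^{-7/6})$. Hence these rescaled functions converge pointwise. Their derivatives are at least $n^{1/8}/H\ge c>0$, so their inverses converge as well.

By the continuity theorem for Laplace transforms, the images of $\tilde\mu_k$ under $d\mapsto d/n^{7/8}$ converge vaguely on $[0,\infty)$. The factor $n^{7/8}/d$ vanishes at infinity, and it is uniformly integrable because $m_2\le Cn^{-7/4}$. Since $n^{7/8}m_1$ has a positive limit, \eqref{eq:recursion} converges.
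\end{proof}

\noindent\textbf{Step 4: Convergence of the whole tree.}
Take a small $\beta<\epsilon_0/2$. Let $\PP^*$ be the law of $T_n$ biased by $Y$, with one of the $Y$ ovals marked uniformly at random. By Lemma \ref{lem:many}, $\E e^{-\Xi}=\E^*e^{-\Xi}+O(\beta^{1/3})$.

By Lemmas \ref{lem:many} and \ref{lem:local}(a), the $\PP^*$-probability that the lighter side of the marked oval lies in a set $\mathcal E$ is at most $C\max_{k\in I,\pm}\Q_k^\pm(\mathcal E)$, with $C$ independent of $\beta$. By Lemma \ref{lem:Q}, there is $\delta=\delta(\beta)>0$ such that, with $\PP^*$-probability $1-O(\beta)$, the lighter side has mass in $[\delta n,n/4]$ and contains nothing large. On this event only the heavier side contributes to $\Xi$.

Let $0\le\varrho\le1$ be continuous, equal to $1$ on $[\delta,1/4]$, and compactly supported in $(0,1/2)$. Up to an error $O(\beta^{1/3})$, the quantity $\E e^{-\Xi}$ equals
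\[
\frac1{Z_n\,\E Y}\sum_\pm\sum_{k\in I}\A_k^\pm(z_1)\;\Q_k^\pm\Big[e^{-\Xi}\,\varrho(1-M/n)\,z_1^{-M}\,[z^{n-M}]\A_k^\mp\Big].
\]
This expression converges as $n\to\infty$. Indeed, the powers of $n$ cancel, since $\frac72+\frac34-\frac{13}8-\frac{21}8=0$. The mean $\E Y$ converges by \eqref{eq:intensity}. The measures $\Q_k^\pm[e^{-\Xi};M/n\in\cdot\,]$ converge vaguely by Lemma \ref{lem:side}. The remaining factors converge uniformly after rescaling, by \eqref{eq:Alimit} and Lemma \ref{lem:local}(b), and the sum over $k$ is a bounded Riemann sum.

Letting $\beta\to0$ shows that $\E e^{-\Xi}$ is a Cauchy sequence. These are the joint Laplace functionals of the point processes $\{k_i/n^{3/4}\}$ and $\{d_i/n^{7/8}\}$ on $(0,\infty]$. By \eqref{eq:tight} the processes are tight and no point escapes to infinity. Hence they converge jointly, and so do their ranked points. Interleaving two sequences $t_n$ with the same $\lambda$ shows that the limit depends only on $\lambda$.

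\noindent\textbf{Step 5: Positivity of the limits.}
By Lemma \ref{lem:many}, $\PP(Y=0)\le C\beta^{2/3}$. So the limit of $k_1/n^{3/4}$ is positive almost surely.

Now fix $\beta$, and apply Lemmas \ref{lem:local}(a) and \ref{lem:Q}(c) twice. First choose $\delta$ so small that the expected number of ovals with degree in $I$ and a side of mass less than $\delta n$ is at most $\beta$. Then choose $\delta'$ so small that, among the remaining ovals with degree in $I$, the expected number whose black endpoint has degree less than $\delta'n^{7/8}$ is at most $\beta$. For large $n$ this gives
\[
\PP(d_1<\delta'n^{7/8})\le C\beta^{2/3}+2\beta .
\]
Since $\beta$ is arbitrary, the limit of $d_1/n^{7/8}$ is positive almost surely. Theorem \ref{thm:window} is proved. \qed

\end{document}
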